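\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the CLT for real roots]{Random polynomials: a short proof of the central limit theorem for the real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Nguyen and Vu extended Maslova's central limit theorem (CLT) for the number of real roots of Kac polynomials to random polynomials whose coefficients grow polynomially. Their proof compares the roots with those of a Gaussian polynomial and then analyzes the Gaussian case.

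We give a short direct proof, under the same hypotheses, that needs neither step. It uses only elementary complex analysis, the Berry--Esseen inequality and the CLT for finitely dependent sequences, and it gives a rate of convergence. The same estimates also give a new proof that the variance hypothesis of the theorem always holds.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial with independent random coefficients typically has few real roots, and their number has been studied for more than eighty years. Let
$$P_n(x)=\sum_{i=0}^n c_i\xi_ix^i,$$
where the $\xi_i$ are random and the $c_i$ are deterministic; both may depend on $n$. Write $N_n(\R)$ for the number of real roots of $P_n$, and set $\mu_n=\E N_n(\R)$ and $\sigma_n^2=\Var N_n(\R)$.

The classical case is the \emph{Kac polynomial}, in which every $c_i$ equals $1$. Its mean $\mu_n\sim\frac2\pi\log n$ emerged from the work of Littlewood--Offord \cite{LO}, Kac \cite{Kac}, Erd\H os--Offord \cite{EO} and Ibragimov--Maslova \cite{IM}. Maslova found the fluctuations.

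\begin{theorem}[\cite{Mas1,Mas2}]
Suppose that $c_i=1$ for all $i$, and that the $\xi_i$ are iid and centered, have a finite moment of some order greater than $2$, and have no atom at $0$. Then $\sigma_n^2\sim\frac4\pi(1-\frac2\pi)\log n$, and $(N_n(\R)-\mu_n)/\sigma_n$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

O.~Nguyen and Vu \cite{NV} proved a CLT under the following much weaker conditions, in which $N_0,\tau_1,\tau_2,\ep>0$ and $\rho>-1/2$ are constants.
\begin{enumerate}[label=(A\arabic*)]
\item The $\xi_i$ are real and independent, with $\Var\xi_i=1$ and $\E|\xi_i|^{2+\ep}\le\tau_2$.
\item $\E\xi_i=0$ whenever $i\ge N_0$.
\item The $c_i$ are real, $|c_i|\le\tau_2$ for $i<N_0$, and $\tau_1i^\rho\le|c_i|\le\tau_2i^\rho$ for $N_0\le i\le n$.\footnote{The range is printed as $N_0\le i<n$ in \cite{NV}, but the case $i=n$ is used there when the polynomial is reversed. The coefficient $c_n$ cannot be left free: if it is huge, the term $c_n\xi_nx^n$ removes almost all real roots except on the event $\xi_n=0$, which may have probability $1/2$.}
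\end{enumerate}
Derivatives of the Kac polynomial and hyperbolic polynomials belong to this class. Our aim is a short proof of their main result \cite[Theorem 1.2]{NV}, which we state with a rate added. Here $d_W(X,Y)$ is the supremum of $|\E g(X)-\E g(Y)|$ over $1$-Lipschitz functions $g$.

\begin{theorem}\label{thm:main}
Suppose that {\rm(A1)--(A3)} hold and that $\sigma_n^2\ge c\log n$ for some constant $c>0$. Then $(N_n(\R)-\mu_n)/\sigma_n$ converges in distribution to $\mathcal N(0,1)$. More precisely,
$$d_W\left(\frac{N_n(\R)-\mu_n}{\sigma_n},\,\mathcal N(0,1)\right)\ll\frac{(\log\log n)^2}{\sqrt{\log n}}.$$
\end{theorem}

The variance hypothesis was verified in \cite{NV} and in \cite{DN} under extra regularity assumptions on the $c_i$. Recently N.~Nguyen \cite{Ng} verified it without such assumptions, using the universality results of \cite{NV} and a projection onto the second Wiener chaos. Our estimates give a direct proof of this bound too. It is not used in the proof of Theorem \ref{thm:main}.

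\begin{lemma}\label{lm:var}
If {\rm(A1)--(A3)} hold, then $\sigma_n^2\gg\log n$.
\end{lemma}

\begin{corollary}
The conclusions of Theorem \ref{thm:main} hold under {\rm(A1)--(A3)} alone.
\end{corollary}

\begin{remark}
The proof in \cite{NV} transfers the distribution and the moments of the root count to Gaussian coefficients, by Green's identity, Monte Carlo sampling and Lindeberg swapping. It then uses joint estimates for multiple roots of the Gaussian polynomial, and it treats the edges with the Kac--Rice formula and results of \cite{DOV}. We use none of this. We compare root counts with sign changes \emph{in probability}, which requires only an estimate at one point at a time and so works for general coefficients. A uniform tail bound, proved by resampling a few coefficients, then turns this comparison into a moment bound and also disposes of the edges. We do not recover the universality theorem of \cite{NV} or Maslova's variance constant.
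\end{remark}

{\bf Related literature.} Several of our ingredients are old. Counting sign changes on a grid goes back to \cite{EO,IM}. Truncating the polynomial to gain independence is Maslova's idea \cite{Mas2}. Both devices, together with the use of Rolle's theorem to exclude close roots, appear in \cite{NV} for Gaussian coefficients. Can and O.~Nguyen \cite{CN} compare roots and sign changes by a union bound, also after passing to the Gaussian case. Bounding the number of roots by Jensen's inequality is classical \cite{LO}. The lower bound on the polynomial that this requires comes in \cite{NV} from an anti-concentration lemma for trigonometric sums. Our substitute combines ordinary symmetrization with Bernstein's growth estimate; it is related in spirit to S\"oze's use of sign flips and Tur\'an's lemma \cite{So}. The proof of Lemma \ref{lm:var} is a Chapman--Robbins argument \cite{CR}, and like \cite{Ng} it tests the root count against variables living on disjoint scales. For other recent CLTs, see \cite{DNO} on non-centered coefficients and \cite{AN} on Weyl polynomials.

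{\bf Notations.} Roots are counted with multiplicity, although the proofs also apply to distinct roots. The zero polynomial is assigned no roots. We write $A\ll B$, $B\gg A$ or $A=O(B)$ for $|A|\le CB$, and $A=\Theta(B)$ for $B\ll A$ and $A\ll B$ with $A\ge0$. Implied constants, and the positive constants $c$, depend only on the constants in the hypotheses. We put $\|X\|_p=(\E|X|^p)^{1/p}$. Throughout, (A1)--(A3) are in force and $n$ is large. Without loss of generality, $\ep\le1$ and $N_0$ is an integer.

\section{The localization method}

We split the real line into about $\log n$ scales and show that the number of roots at each scale is essentially determined by the coefficients at nearby scales.

Let $f$ range over the two \emph{direct} polynomials $P_n(\pm x)$ and the two \emph{reversed} polynomials $n^{-\rho}x^nP_n(\pm1/x)$. Write
$$f(x)=\sum_{i=0}^na_i\eta_ix^i,$$
where $\eta_i=\xi_i$ and $|a_i|=|c_i|$ if $f$ is direct, while $\eta_i=\xi_{n-i}$ and $|a_i|=n^{-\rho}|c_{n-i}|$ if $f$ is reversed. Let $K=\lfloor\log_2n\rfloor$ and partition $[0,1]$ into
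$$I_k=[1-2^{1-k},1-2^{-k})\quad(1\le k<K),\qquad I_K=[1-2^{1-K},1].$$
Let $N_{f,k}$ be the number of roots of $f$ in $I_k$. To avoid double counting, we count a root at $0$ only for $f=P_n(x)$, and a root at $1$ only for direct $f$. Then
\begin{equation}\label{eq:sum}
N_n(\R)=\sum_f\sum_{k=1}^KN_{f,k}.
\end{equation}
The following two estimates are uniform in $n$, $f$ and $k$.

\begin{proposition}[Few roots at each scale]\label{prop:tail}
For all $u\ge0$, we have $\P(N_{f,k}\ge u)\ll e^{-c\sqrt u}$. In particular, $\|N_{f,k}\|_4\ll1$.
\end{proposition}

\begin{proposition}[Localization]\label{prop:loc}
For each integer $0\le m\le k$, there is a function $S_{f,k,m}$ of the variables $\eta_i$ with $2^{k-m}<i\le2^{k+m}$ such that
$$\E|N_{f,k}-S_{f,k,m}|^4\ll e^{-cm}.$$
\end{proposition}

We combine them with a standard form of the CLT for finitely dependent sequences.

\begin{lemma}[{\cite[Section 3.2]{Ross}}]\label{lm:stein}
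Let $(Y_k)$ be a finite sequence of random variables with finite fourth moments. Suppose that two subfamilies are independent whenever their index sets are at distance at least $D\ge1$. Put $\bar Y_k=Y_k-\E Y_k$ and $\tilde\sigma^2=\Var\sum_kY_k>0$. Then, with an absolute implied constant,
$$d_W\Big(\frac1{\tilde\sigma}\sum_k\bar Y_k,\,\mathcal N(0,1)\Big)\ll\frac{D^2}{\tilde\sigma^3}\sum_k\E|\bar Y_k|^3+\frac{D^{3/2}}{\tilde\sigma^2}\Big(\sum_k\E\bar Y_k^4\Big)^{1/2}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:loc}, we can choose $m=\Theta(\log K)$ so that $\|N_{f,k}-S_{f,k,m}\|_4\ll1/K$ for all $k\ge m$. Set
$$Y_k=\sum_fS_{f,k,m}\quad(m\le k<K-m),\qquad Y=\sum_kY_k,\qquad\tilde\sigma^2=\Var Y.$$
The sum $Y$ omits $2m$ of the scales in \eqref{eq:sum}. Proposition \ref{prop:tail} therefore gives
$$\|Y_k\|_4\ll1\qquad\text{and}\qquad|\sigma_n-\tilde\sigma|\le\|N_n(\R)-Y\|_2\ll m.$$
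Since $\sigma_n\gg\sqrt K$, it follows that $\tilde\sigma\gg\sqrt K$ and
\begin{equation}\label{eq:close}
\left\|\frac{N_n(\R)-\mu_n}{\sigma_n}-\frac{Y-\E Y}{\tilde\sigma}\right\|_2\le\frac{2\|N_n(\R)-Y\|_2}{\sigma_n}\ll\frac m{\sqrt K}.
\end{equation}
As $2^{k+m}\le n/2$, the variable $Y_k$ depends only on those $\xi_i$ for which $\min(i,n-i)$ lies in $(2^{k-m},2^{k+m}]$. These ranges are disjoint for values of $k$ that differ by at least $2m$. Lemma \ref{lm:stein} with $D=2m$ yields
$$d_W\left(\frac{Y-\E Y}{\tilde\sigma},\,\mathcal N(0,1)\right)\ll\frac{m^2}{\sqrt K}.$$
Together with \eqref{eq:close}, this proves the theorem.
\end{proof}

Section \ref{sec:prelim} contains three elementary estimates, from which we derive Propositions \ref{prop:tail} and \ref{prop:loc} in Sections \ref{sec:tail} and \ref{sec:loc}. This completes the proof of Theorem \ref{thm:main}. Lemma \ref{lm:var} is proved in Section \ref{sec:var}.

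\section{Preliminary estimates}\label{sec:prelim}

Fix $f$ and $k$. Put $\gamma=\rho+1/2$ if $f$ is direct and $\gamma=1/2$ if $f$ is reversed. Let $\kappa=\min(1/2,\rho+1/2)$, so that $0<\kappa\le\gamma$. Condition (A3) gives
\begin{equation}\label{eq:coef}
|a_i|\gg i^{\gamma-1/2}\quad(N_0\le i\le n/2),\qquad
\max_{i\le t}|a_i|\ll t^{\gamma-\kappa},\quad\sum_{i\le t}a_i^2\ll t^{2\gamma}\quad(t\ge1).
\end{equation}
For direct $f$ this is immediate. For reversed $f$, note that $|a_i|=\Theta(1)$ when $i\le n/2$, while $\max_i|a_i|\ll n^{\max(0,-\rho)}=n^{1/2-\kappa}$ and $\sum_ia_i^2\ll n$.

Let $L=2^k$. Let $x_k$ be the midpoint of $I_k$ and $r$ its half-length, so $r=1/(2L)$ if $k<K$ and $r=1/L$ if $k=K$. We have
\begin{equation}\label{eq:decay}
|z|^i\ll e^{-i/(4L)}\qquad\text{for }|z-x_k|\le5r/2\text{ and }0\le i\le n.
\end{equation}
Indeed, if $k<K$ then $|z|\le1-1/(4L)$, and if $k=K$ then $|z|\le1+3/(2L)$ and $i<2L$. For integers $1\le t\le L$, define
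$$F(z)=L^{-\gamma}f(z),\qquad G_t(z)=L^{-\gamma}\sum_{L/t<i\le tL}a_i\eta_iz^i,\qquad M=\max_{|z-x_k|\le2r}|F(z)|.$$
Here and below, sums are restricted to $0\le i\le n$.

\begin{lemma}\label{lm:basic}
For $x$ in the closure of $I_k$, $y\in\R$ and $s>0$,
\begin{enumerate}[label={\rm(\alph*)}]
\item $\E M^2\ll1$;
\item $\E|F(x)-G_t(x)|^2\ll t^{-2\kappa}$;
\item $\P(|F(x)-y|\le s)\ll s+L^{-\kappa\ep}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|z-x_k|\le5r/2$. The $\eta_i$ have bounded means, at most $N_0$ of which are nonzero. Apply \eqref{eq:coef} and \eqref{eq:decay} to the range $i\le L/t$ and to each range $lL<i\le(l+1)L$ with $l\ge t$. This gives
\begin{equation}\label{eq:trunc}
\begin{split}
\E|F(z)-G_t(z)|^2&\ll L^{-2\gamma}\sum_{i\notin(L/t,\,tL]}a_i^2e^{-i/(2L)}\\
&\ll t^{-2\gamma}+\sum_{l\ge t}(l+1)^{2\gamma}e^{-l/2}\ll t^{-2\kappa},
\end{split}
\end{equation}
which proves (b). Since $G_1=0$, we also get $\E|F(z)|^2\ll1$. By Cauchy's formula, $M$ is at most $5$ times the average of $|F|$ on the circle $|z-x_k|=5r/2$, and (a) follows.

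For (c), we may assume that $L\ge4N_0$. Write $F(x)=\sum_ib_i\eta_i$ and $v^2=\sum_ib_i^2$. Since $x\ge1-2/L$ and $L\le n$, \eqref{eq:coef} gives $|b_i|\gg L^{-1/2}$ for $L/4<i\le L/2$. Hence $v\gg1$. For every $i$, \eqref{eq:coef} and \eqref{eq:decay} give
$$|b_i|\ll L^{-\kappa}(1+i/L)^{\gamma-\kappa}e^{-i/(4L)}\ll L^{-\kappa}.$$
The Berry--Esseen inequality for moments of order $2+\ep\le3$ \cite[Chapter V, Theorem 6]{Pet} bounds the uniform distance between the distribution function of $(F(x)-\E F(x))/v$ and the standard normal one by a constant times
$$v^{-2-\ep}\sum_i|b_i|^{2+\ep}\,\E|\eta_i-\E\eta_i|^{2+\ep}\ll\big(\max_i|b_i|/v\big)^\ep\ll L^{-\kappa\ep}.$$
The normal density is bounded, so (c) follows.
\end{proof}

\section{Proof of Proposition \ref{prop:tail}}\label{sec:tail}

We may assume that $u$ exceeds a large constant. Since $N_{f,k}\le n$, we may also assume that $u\le n$. Let $M_0$ be the maximum of $|F|$ on the disk $|z-x_k|\le r$. Jensen's inequality takes the form
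$$M_0\le(4/5)^{N_{f,k}}M\le e^{-N_{f,k}/5}M.$$
To see this, divide $F$ by the Blaschke factors of the disk $|z-x_k|\le2r$ at the roots in $I_k$, and apply the maximum principle. Each factor has modulus $1$ on the boundary and at most $4/5$ on $|z-x_k|\le r$. By Lemma \ref{lm:basic}(a),
$$\P(N_{f,k}\ge u)\le\P(M>e^{u/10})+p\ll e^{-u/5}+p,\qquad p:=\P(M_0\le e^{-u/10}).$$
It remains to show that $p\ll e^{-c\sqrt u}$.

{\bf Case 1: $u\le k^2$.} Lemma \ref{lm:basic}(c) at $x=x_k$ gives $p\ll e^{-u/10}+2^{-\kappa\ep\sqrt u}$.

{\bf Case 2: $u>k^2$.} Let $d=\lfloor u/(50k)\rfloor$, so that $\sqrt u/50-1\le d\le n/2$. Form $F^*$ from $F$ by replacing $\eta_0,\dots,\eta_d$ with independent copies $\eta_0^*,\dots,\eta_d^*$. Given the remaining coefficients, $F$ and $F^*$ are iid. By the Cauchy--Schwarz inequality, with probability at least $p^2$ both are bounded by $e^{-u/10}$ on $|z-x_k|\le r$.

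Suppose that this happens. The polynomial $H=F-F^*$ has degree at most $d$. The maximum principle, applied to $H(z)/(z-x_k)^d$ on $|z-x_k|\ge r$, shows that on the circle $|z-x_k|=2$,
$$|H(z)|\le2e^{-u/10}(2/r)^d\le2e^{-u/10}8^{kd}\le2e^{-u/20}.$$
This circle encloses the unit disk, so by Cauchy's estimate every coefficient of $H$ obeys the same bound. For $N_0\le i\le d$, we have $|a_i|\gg u^{-1/2}$ by \eqref{eq:coef}. Also $L\le2^{\sqrt u}$. Therefore
$$|\eta_i-\eta_i^*|\ll\sqrt u\,2^{\gamma\sqrt u}e^{-u/20}.$$
Since $u$ is large, $|\eta_i-\eta_i^*|\le1$ for all $N_0\le i\le d$.

On the other hand, the variables $\zeta_i=\eta_i-\eta_i^*$ are independent and $\E\zeta_i^2=2$. By H\"older's inequality and (A1),
$$1\le\E\,\zeta_i^2\mathbf 1_{|\zeta_i|>1}\ll\P(|\zeta_i|>1)^{\ep/(2+\ep)}.$$
Thus $\P(|\zeta_i|\le1)\le q$ for a constant $q<1$. We conclude that $p^2\le q^{d-N_0}$, and so $p\ll e^{-c\sqrt u}$. \qed

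\section{Proof of Proposition \ref{prop:loc}}\label{sec:loc}

Let $t=2^m$ and $J=\lceil t^{\kappa\ep/5}\rceil$. Divide the closure of $I_k$ into $J$ closed cells of length $2r/J$, with endpoints $y_0<\dots<y_J$. Set
$$S=\#\{1\le l\le J:\ G_t(y_{l-1})G_t(y_l)<0\},\qquad S_{f,k,m}=\min(S,m^2).$$
These are functions of the $\eta_i$ with $2^{k-m}<i\le2^{k+m}$. Consider the event that
\begin{equation}\label{eq:good}
4M\le J^{1/2}\qquad\text{and}\qquad|F(y_l)-G_t(y_l)|\le J^{-3/2}<|F(y_l)|\quad\text{for all }l.
\end{equation}
By Lemma \ref{lm:basic}, Markov's inequality and $t\le L$, it fails with probability
$$\ll J^{-1}+J\cdot J^3t^{-2\kappa}+J\big(J^{-3/2}+L^{-\kappa\ep}\big)\ll t^{-\kappa\ep/10}.$$

We claim that \eqref{eq:good} implies $N_{f,k}=S$. Cauchy's estimate gives $|F''|\le2M/r^2$ on every cell. Suppose that a cell contains two roots $\alpha,\beta$, counted with multiplicity. By Rolle's theorem, at an endpoint $y$ of this cell,
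$$|F(y)|\le\frac12|y-\alpha||y-\beta|\cdot\frac{2M}{r^2}\le\frac{4M}{J^2}\le J^{-3/2},$$
contrary to \eqref{eq:good}. So each cell contains at most one root, which is simple and interior. Hence $N_{f,k}$ is the number of sign changes of $F$ along $y_0,\dots,y_J$. By \eqref{eq:good}, $F$ and $G_t$ have the same signs at these points, which proves the claim.

Finally, $|N_{f,k}-S_{f,k,m}|$ is at most $N_{f,k}$ when $N_{f,k}>m^2$, and at most $m^2\mathbf 1_{N_{f,k}\ne S}$ otherwise. Proposition \ref{prop:tail} now gives, for some constant $c'>0$,
$$\E|N_{f,k}-S_{f,k,m}|^4\ll\sum_{u>m^2}u^4e^{-c\sqrt u}+m^82^{-\kappa\ep m/10}\ll e^{-c'm}.$$
This proves Proposition \ref{prop:loc}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Lemma \ref{lm:var}}\label{sec:var}

The idea is that biasing the coefficients on a bounded number of scales lowers the expected number of roots, and that this can be done independently in $\Theta(\log n)$ places.

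Let $\lambda$ be a large integer, let $T=\lambda^2$, and let $n$ be large in terms of $\lambda$. Implied constants will not depend on $\lambda$. For each multiple $j$ of $T$ in $[K/3,K/2]$, let $B_j$ be the set of even integers in $(2^j,2^{j+T}]$. Note that $B_j\subset[N_0,n/2)$. Define
$$Z_j=\prod_{i\in B_j}\big(1+\lambda i^{-1/2}\phi_i\big),\qquad\phi_i=\sign(c_i\xi_i)-\E\sign(c_i\xi_i).$$
The factors are independent, have mean $1$ and lie in $[1/2,2]$. So the $Z_j$ are independent, and $\E Z_j^2\le\prod_{i\in B_j}(1+\lambda^2/i)\le e^{\lambda^4}$. We will show that, for a sufficiently large constant $\lambda$ and every such $j$,
\begin{equation}\label{eq:cov}
\Cov(N_n(\R),Z_j)\le-1.
\end{equation}
Summing over the $\ell\gg K/T$ values of $j$ and applying the Cauchy--Schwarz inequality then gives $\ell^2\le\sigma_n^2\,\ell e^{\lambda^4}$, which proves the lemma.

Fix $j$. Let $\P'$ be the probability measure with density $Z_j$ with respect to $\P$, and let $\E'$ be its expectation. The covariance in \eqref{eq:cov} equals $\sum_{f,k}(\E'N_{f,k}-\E N_{f,k})$.

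\subsection{The estimates under $\P'$}
Under $\P'$ the $\xi_i$ remain independent, their variances lie in $[1/2,2]$, and their $(2+\ep)$ moments are at most $2\tau_2$. By (A1) and H\"older's inequality, $\E|\xi_i|=\Theta(1)$. So for $i\in B_j$,
$$c_i\E'\xi_i=\lambda i^{-1/2}|c_i|\,\E|\xi_i|=\Theta(\lambda i^{\rho-1/2}).$$
Center these $\xi_i$ and absorb their standard deviations into the $c_i$. This writes $P_n$ as a polynomial satisfying (A1)--(A3) under $\P'$, with constants independent of $\lambda$, plus the deterministic polynomial $\sum_{i\in B_j}c_i(\E'\xi_i)x^i$.

Accordingly $F=F_0+h$, where Lemma \ref{lm:basic} applies to $F_0$, and $h(z)=L^{-\gamma}\sum_ih_iz^i$ is deterministic with
$$\sum_{i\le t}|h_i|\ll\lambda t^\gamma\qquad(t\ge1).$$
For reversed $f$, this bound holds because $h_i=0$ for $i\le n/2$ and $\sum_i|h_i|\ll\lambda n^{1/2}$. Summing over the same ranges as in \eqref{eq:trunc}, we get
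$$L^{-\gamma}\sum_{i\notin(L/t,\,tL]}|h_i||z|^i\ll\lambda t^{-\kappa}\qquad(|z-x_k|\le5r/2,\ 1\le t\le L).$$
Thus Lemma \ref{lm:basic} holds for $F$ under $\P'$, with an extra factor $\lambda^2$ in (a) and (b).

Sections \ref{sec:tail} and \ref{sec:loc} use (a) and (b) only through Markov's inequality. Apart from Lemma \ref{lm:basic}, their only probabilistic input concerns $F-F^*$, in which $h$ cancels. The same proofs therefore give, with the same variables $S_{f,k,m}$,
\begin{equation}\label{eq:tilt}
\E'N_{f,k}^4\ll\lambda^2,\qquad\E'|N_{f,k}-S_{f,k,m}|^4\ll\lambda^2e^{-cm}.
\end{equation}

\subsection{The unbiased scales}
If $S_{f,k,m}$ involves no $\xi_i$ with $i\in B_j$, then it has the same law under $\P$ and $\P'$. In that case Proposition \ref{prop:loc} and \eqref{eq:tilt} give
$$|\E'N_{f,k}-\E N_{f,k}|\ll\lambda e^{-cm/4}.$$
For direct $f$, we can take $m=\min(k,j-k)$ when $k\le j$, and $m=k-j-T$ when $k>j+T$. For reversed $f$, we can take $m=\min(k,K-k-1)$ when $k<K$, and $m=0$ when $k=K$. Each value of $m$ occurs $O(1)$ times. These pairs $(f,k)$ therefore contribute $O(\lambda)$ to the covariance.

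\subsection{The biased scales}
It remains to consider direct $f$ and $j<k\le j+T$. Here all $h_i$ are nonnegative, because $B_j$ consists of even integers. Moreover, $h_i\gg\lambda L^{\gamma-1}$ for every even $i\in(L/2,L]$. Hence $h\gg\lambda$ on $I_k$, and a root in $I_k$ forces $\sup_{I_k}|F_0|\gg\lambda$. By Lemma \ref{lm:basic}(a) for $F_0$, we get $\P'(N_{f,k}\ge1)\ll\lambda^{-2}$. By \eqref{eq:tilt},
$$\E'N_{f,k}\le(\E'N_{f,k}^4)^{1/4}\,\P'(N_{f,k}\ge1)^{3/4}\ll\lambda^{-1}.$$
So these terms $\E'N_{f,k}$ add up to $O(T/\lambda)=O(\lambda)$.

Under $\P$, in contrast, these scales contain $\gg T$ roots on average. To see this, take $f=P_n$ and $t=2^m$, and let $g_k$ be the value $G_t(x_k)$ at scale $k$. Use Lemma \ref{lm:basic}(b) and (c) with threshold $t^{-\kappa/2}$. They show that, for a large constant $m\ge2$ independent of $\lambda$, we have $P_n(x_k)g_k>0$ with probability at least $9/10$.

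The variable $g_k$ is centered and includes the terms with $L/4<i\le L/2$, so the Berry--Esseen estimate in the proof of (c) applies to it. Hence it takes each sign with probability $1/2+o(1)$. Also, $g_k$ and $g_{k+2m}$ are independent. It follows that $P_n$ has a root in $(x_k,x_{k+2m})$ with probability at least $1/2-1/5-o(1)\ge1/4$. There are $\lfloor(T-1)/(2m)\rfloor$ disjoint intervals of this form in $I_{j+1}\cup\dots\cup I_{j+T}$, so
$$\sum_{j<k\le j+T}\E N_{P_n,k}\gg T=\lambda^2.$$

Altogether, $\Cov(N_n(\R),Z_j)\le-c\lambda^2+O(\lambda)$. This gives \eqref{eq:cov} for large $\lambda$. \qed

\end{document}
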